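\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Monotonicity of the Range of a Perturbed Symmetric\\ Random Walk after a Universal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sun conjectured that inserting deterministic jumps into a symmetric random walk on $\Z^d$ cannot decrease the expected number of sites visited by time $n$. We prove this for every symmetric increment distribution, in every dimension, for all $n\geq n_0$, where $n_0$ is an absolute constant. No moment, periodicity or laziness assumption is needed. As a consequence, the conjecture holds at all times when the atoms of the increment distribution are smaller than an absolute constant. For a particle among Poisson traps with arbitrary symmetric jumps and continuous holding times, we obtain the Pascal principle up to a factor that tends to $1$ in time, uniformly in the trajectory of the particle.
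\end{abstract}

\section{Introduction}
Consider a random walk $Z=(Z_n)_{n\geq0}$ on $\Z^d$ whose increment distribution satisfies $p(x)=p(-x)$. Chen and Sun~\cite{CS14} conjectured that its expected range cannot decrease when deterministic jumps are inserted between its steps. In their notation, set $\bar Z_{2k}=\bar Z_{2k+1}=Z_k$, let $(f_n)_{n\geq0}$ be a path in $\Z^d$ with $f_{2k-1}=f_{2k}$ for $k\geq1$, and write $R_n$ for the set of sites visited up to time $n$. The conjecture is that
\begin{equation}\label{range}
\E[|R_n(\bar Z)|]\leq \E[|R_n(\bar Z+f)|].
\end{equation}
By \cite[Theorem 1.1]{CS14}, this holds for all $n$ in three cases: for symmetric $p$ on $\Z$ with $p(1)\geq p(2)\geq\cdots$ and $p(0)\geq p(3)$; for the simple random walk on $\Z^d$; and for symmetric $p$ with $p(0)\geq\frac12$. The last case goes back to Moreau, Oshanin, B\'enichou and Coppey~\cite{MOBC03,MOBC04}.

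Our main result removes every assumption on $p$ other than symmetry, after a time which depends on none of $d$, $p$ and $f$.

\begin{teo}\label{T:range}{\bf [Insertion perturbation of an arbitrary symmetric walk]}
There are absolute constants $n_0\in\N$ and $c_0>0$ with the following property. For every $d\geq1$, every symmetric distribution $p$ on $\Z^d$ and every $f$ as above, (\ref{range}) holds for all $n\geq n_0$. It holds for all $n\in\N$ under either of the following conditions:
\begin{itemize}
\item[\rm(i)] $\max_{x\neq0}p(x)\leq c_0(1-p(0))$;
\item[\rm(ii)] $f$ has at most one jump.
\end{itemize}
\end{teo}
The theorem does not settle the whole conjecture: it leaves the times $n<n_0$ when neither (i) nor (ii) holds. The constants could be extracted from the proof, but $n_0$ would be very large.

The question comes from a trapping problem; see~\cite{ADS17} for a survey. Place an independent Poisson number of traps with mean $1$ at each site. The traps move independently, with jump distribution $p$ and i.i.d.\ holding times that have a continuous law on $(0,\infty)$. Let $S_t(X)$ be the probability that a particle following the trajectory $X$ meets no trap by time $t$. The {\em Pascal principle} is the inequality $S_t(X)\leq S_t(0)$. It is known for exponential holding times~\cite{MOBC04,DGRS12}, and for general continuous holding times in the three cases above~\cite{CS14}. Rearrangement methods give related inequalities for L\'evy processes~\cite{DSS14} and for the lazy simple random walk~\cite{SW14}.

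\begin{teo}\label{T:Pascal}{\bf [Pascal principle for arbitrary symmetric traps]}
Let $p$ be symmetric, and let $N_t$ be the number of jumps a trap makes by time $t$. For all $t\geq0$ and all $X:[0,\infty)\to\Z^d$ with locally finitely many jumps,
$$
S_t(X)\leq S_t(0)\exp\{n_0\,\P(N_t<n_0)\}.
$$
Under the condition in Theorem~\ref{T:range}~(i), we have $S_t(X)\leq S_t(0)$.
\end{teo}

Our starting point is the first passage decomposition of Moreau et al, summed over two consecutive times as in~\cite{CS14}. The argument there needs $p_l(x)+p_{l+1}(x)$ to be maximal at $x=0$, where $p_l$ is the $l$-step distribution. This already fails at $l=1$ for the uniform distribution on $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. We show that the resulting errors are outweighed by the extra point which each inserted jump adds to the path. This accounting is precise enough only in the first half of the time interval. We therefore carry it out from both ends and join the two halves at a suitable time.

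Section~\ref{S:red} reduces both theorems to a statement about walks with $p(0)=0$. Section~\ref{S:static} collects estimates on the unperturbed walk which are uniform in $p$. The accounting is done in Section~\ref{S:one}, and the halves are joined in Section~\ref{S:glue}.

\section{Reduction to Trapping without Laziness}\label{S:red}
We use the two-trap formulation of~\cite[Section 2]{CS14}. Given a {\em word} $a=(a_1,\ldots,a_n)\in(\Z^d)^n$, set $a_0:=a_1$, $a_{n+1}:=a_n$ and $A_t:=\{a_t,a_{t+1}\}$ for $0\leq t\leq n$. The {\em trap field} is $\{(t,y):y\in A_t\}$. With $r_n:=\E[|R_n(Z)|]$, define
$$
V(a):=\E\Big[\Big|\bigcup_{j=1}^n\{Z_{j-1}-a_j,\,Z_j-a_j\}\Big|\Big]=\sum_{y}\P_y(Z_t\in A_t\mbox{ for some }t\leq n),\qquad D(a):=V(a)-r_n.
$$
Thus $V(a)$ is the expected number of particles that hit the trap field if one particle starts from each site. Taking $a_j=-f_{2j}$, we see that (\ref{range}) at times $2n$ and $2n+1$, for all $f$, is equivalent to $D\geq0$ on words of length $n$. Note that $D$ vanishes on constant words and is invariant under reversal of the word.

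\begin{prop}\label{P:main}{\bf [Strict inequality for long words]}
There are absolute constants $n_1\in\N$ and $c_1>0$ such that, if $p$ is symmetric with $p(0)=0$, then $D(a)\geq c_1/n$ for every non-constant word $a$ of length $n\geq n_1$.
\end{prop}

Let $v_t(y):=\P_y(Z_i\in A_{t-i}\mbox{ for some }0\leq i\leq t)$. By time reversal, this is the expected number of particles at $(t,y)$ that have hit the trap field. For the word $a\equiv0$ we write $w_t$ for $v_t$. For $1\leq T<n$, let $v$ be the function $v_T$ of the word $(a_1,\ldots,a_T)$, and let $v'$ be the function $v_{n-T}$ of the word $(a_n,\ldots,a_{T+1})$. Summing over the position at time $T$ gives
\begin{equation}\label{split}
V(a)=\sum_y\big[1-(1-v(y))(1-v'(y))\big]=\|v\|_1+\|v'\|_1-\langle v,v'\rangle.
\end{equation}

\pf{Theorem~\ref{T:range}} First let $p(0)=0$. By Proposition~\ref{P:main}, only (i) and (ii) for non-constant words of length $n<n_1$ need proof. The trap field of such a word contains $n+2$ distinct points. Under (i) we have $p_l\leq c_0$ for $l\geq1$, so the Bonferroni inequality gives
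$V(a)\geq n+2-\binom{n+2}2c_0\geq n+1\geq r_n$ if $c_0:=\binom{n_1+1}{2}^{-1}$. If $a$ has a single jump, of size $x$ at time $T$, then (\ref{split}) gives $D(a)=\langle w_T,w_{n-T}\rangle-\langle w_T,w_{n-T}(\cdot-x)\rangle$. This is non-negative because each $w_m$ has a non-negative Fourier transform, by Lemma~\ref{L:pos} below.

The case $p(0)\geq\frac12$ is covered by~\cite[Theorem 1.1 (iii)]{CS14}. If $0<p(0)<\frac12$, condition on the set $I\subset\{1,\ldots,n\}$ of non-zero steps. Discarding the terms $j\notin I$ from the union in $V(a)$ gives $D(a)\geq\E[D^*((a_j)_{j\in I})]$, where $D^*$ refers to $p$ conditioned to be non-zero, and $D^*:=0$ for the empty word. This proves (i) and (ii). Finally, if $a_k\neq a_{k+1}$, the subword is non-constant whenever $k,k+1\in I$. Hence
$$
D(a)\geq\frac{c_1}{n}\Big(\frac14-\P(|I|<n_1)\Big)-n_1\P(|I|<n_1).
$$
Since $|I|$ dominates a Binomial$(n,\frac12)$ variable, this is positive once $n$ exceeds an absolute constant.
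\qed

\pf{Theorem~\ref{T:Pascal}} Averaging over the Poisson field gives $S_t(X)=\exp\{-\E[|R_t(Y-X)|]\}$, where $Y$ is a single trap~\cite[Section 2]{CS14}. Condition on the jump times of $Y$, which almost surely avoid those of $X$, and let $a_j$ be the position of $X$ at the $j$-th of them. The conditional mean of $|R_t(Y-X)|-|R_t(Y)|$ is at least $D(a_1,\ldots,a_{N_t})$. This is non-negative if $N_t\geq n_0$ or if (i) holds, and is at least $-n_0$ otherwise.
\qed

From now on $p(0)=0$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\section{Uniform Estimates for the Unperturbed Walk}\label{S:static}
Let $T^+$ be the first return time to $0$ of the walk started at $0$, and put
$$
q_m:=\P(T^+>m),\qquad \phi_m:=\P(T^+=m),\qquad e_m(y):=\P(Z_m=y,\,T^+>m).
$$
We set $p_m$ and $q_m$ to $0$ for $m<0$. Time reversal and the last exit decomposition give
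\begin{equation}\label{last}
r_m=\sum_{j=0}^mq_j,\qquad w_m=\sum_{j=0}^me_j=\sum_{j=0}^mq_jp_{m-j},\qquad \sum_{j=0}^m q_jp_{m-j}(0)=1.
\end{equation}
The generating functions $G,F,Q$ of $p_m(0),\phi_m,q_m$ satisfy $1-F(s)=(1-s)Q(s)=1/G(s)$.

Write $\hat u(\theta)=\sum_yu(y)e^{i\theta\cdot y}$, and set
$$
\psi:=\hat p,\qquad z_m:=\hat w_m=\sum_{j=0}^mq_j\psi^{m-j},\qquad \chi_x(\theta):=1-\cos(\theta\cdot x).
$$
Let $\int$ denote the average over $[-\pi,\pi]^d$, and $\int_+$, $\int_-$ its parts over $\{\psi\geq0\}$ and $\{\psi<0\}$. For $l\geq1$, Jensen's inequality gives $|\psi|^l\leq\sum_xp(x)|\cos(\theta\cdot x)|^l$. This yields the first bound below, and summing it over $l\leq L$ yields the second:
\begin{equation}\label{conc}
\int|\psi|^l\leq \frac{C}{\sqrt{l+1}},\qquad\qquad \int\min\Big\{L,\frac1{1-|\psi|}\Big\}\leq C\sqrt L\quad(L\geq1).
\end{equation}

\begin{lem}\label{L:pos}
We have $z_m\geq0$ everywhere, and $z_m\leq q_m$ on $\{\psi<0\}$. Moreover, $1-w_m(x)\geq\frac23q_{m+1}$ for $x\neq0$.
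\end{lem}

\begin{lem}\label{L:once}
Let $g_m:=q_m-\sum_{j=1}^m\phi_jq_{m-j}$. Then $0\leq g_m\leq q_m$ and $\sum_{j=0}^mg_jp_{m-j}(0)=q_m$.
\end{lem}

\begin{lem}\label{L:reg}
For $m\geq1$ we have $q_m\leq2q_{2m}$, $r_m\leq Cmq_m$, $q_m\geq cm^{-1/2}$ and $\phi_m\leq Cq_m/m$. If $0\leq u_l\leq C(l+1)^{-3/2}$, then
\begin{equation}\label{conv}
\sum_{l\geq0}u_lq_{m-l}\leq q_m\Big(\sum_{l\geq0}u_l+Cm^{-1/2}\Big).
\end{equation}
\end{lem}
Lemma~\ref{L:once} says that $\sum_jq_jq_{m-j}$, the expected number of sites visited exactly once, is non-decreasing in $m$. For the simple random walk on $\Z$ this number equals $2$ for all $m\geq1$~\cite{N84}.

\pf{Lemma~\ref{L:pos}} By (\ref{last}), $z_{m+1}=z_m+\hat e_{m+1}=\psi z_m+q_{m+1}$. Therefore
\begin{equation}\label{zpos}
(1-\psi)z_m=\sum_ye_{m+1}(y)\chi_y\in[0,2q_{m+1}],
\end{equation}
which gives the first two claims. Next,
$$
1-w_m(x)=\int z_m\chi_x=\sum_ye_{m+1}(y)\int\frac{\chi_x\chi_y}{1-\psi}.
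$$
Put $H:=\int\chi_x\chi_y$. Since $-\int\psi\chi_x\chi_y\leq p(x)+p(y)$, Cauchy--Schwarz bounds the last integral below by $H^2/(H+p(x)+p(y))$. If $y\notin\{0,\pm x\}$, then $H=1$ and $p(x)+p(y)\leq\frac12$. If $y=\pm x$, then $H=\frac32$ and $p(x)+p(y)\leq1$. In both cases the bound is at least $\frac23$.
\qed

\pf{Lemma~\ref{L:once}} The generating function of $g$ is $Q/G=1/((1-s)G^2)$, so only $g_m\geq0$ needs proof. Write $\log G=\sum_{k\geq1}\ell_ks^k/k$ and $G_x:=\sum_kp_k(x)s^k$. By symmetry,
$$
1+\sum_{k\geq1}\ell_ks^k=\frac{G+sG'}{G}=\sum_x\frac{G_x}{G}\,G_x .
$$
Here $G_x/G$ is the generating function of the hitting time of $x$. Hence
$$
\ell_k=\sum_x\P(x\in R_k(Z),\,Z_k=2x)=\P(Z_k\in2R_k(Z)).
$$
By doubling the coordinates in turn, choose subgroups $\Z^d=H_0\supset H_1\supset\cdots$, each of index $2$ in the previous one, with trivial intersection. Then $t_j:=p(H_j)\downarrow0$. Let $j$ be maximal such that the first $k$ steps lie in $H_j$. If $Z_k\in2R_k(Z)$, then $Z_k\in2H_j\subset H_{j+1}$, so the number of steps outside $H_{j+1}$ is even and positive. Therefore
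$$
\ell_k\leq\sum_{j\geq0}\Big[\frac{t_j^k+(2t_{j+1}-t_j)^k}2-t_{j+1}^k\Big],\qquad\mbox{i.e.,}\qquad 1-2\ell_k\geq\sum_{j\geq0}\big[t_{j+1}^k-(2t_{j+1}-t_j)^k\big].
$$
It follows that, for some power series $\Lambda$ with non-negative coefficients,
$$
\frac1{(1-s)G^2}=\exp\Big\{\sum_{k\geq1}(1-2\ell_k)\frac{s^k}k\Big\}=e^{\Lambda(s)}\prod_{j\geq0}\Big(1+\frac{(t_j-t_{j+1})s}{1-t_{j+1}s}\Big).
$$
Every factor has non-negative coefficients.
\qed

\pf{Lemma~\ref{L:reg}} The function $\psi$ is continuous, with $\psi(0)=1$ and mean $0$, so it takes the value $1-\frac1{m+1}$. At such a point (\ref{zpos}) gives $r_m\leq2e(m+1)q_{m+1}$. Summing the last identity in (\ref{last}) gives $m+1\leq r_m\sum_{l\leq m}p_l(0)\leq Cr_m\sqrt m$, and hence $q_m\geq cm^{-1/2}$. From $g_{2m}\geq0$ we get $q_{2m}\geq(1-q_m)q_{2m}+(q_m-q_{2m})q_m$, which is $q_m\leq2q_{2m}$.

We next use the standard identity $\phi_{i+j}=\langle e_i,e_j\rangle$ for $i,j\geq1$, which follows from time reversal (cf.~\cite{GN13}). Since $\|e_i\|_2$ is non-increasing, it gives $\phi_m\leq\phi_{2i}$ for $2\leq 2i\leq m$. Summing over $2i\in(m/2,m]$ yields $m\phi_m\leq Cq_{\lfloor m/2\rfloor}\leq Cq_m$. Consequently $q_{m-l}\leq q_m(1+Cl/m)$ for $l\leq m/2$. The terms $l>m/2$ in (\ref{conv}) contribute at most $Cm^{-3/2}r_m$, and (\ref{conv}) follows.
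\qed

We now measure how far the criterion of~\cite{CS14} can fail. Let $h_l:=p_l+p_{l+1}$ and $\Delta_l(x):=h_l(0)-h_l(x)$. Thus $\Delta_{-1}(x)=1_{\{x\neq0\}}$, while $\Delta_l(x)=\int\psi^l(1+\psi)\chi_x$ for $l\geq0$. For $l\geq0$ define
$$
\Delta^+_l(x):=\int_+\psi^l(1+\psi)\chi_x,\qquad \tau_l:=2\int_-|\psi|^l(1+\psi).
$$
Then $\Delta_l^+$ is non-negative and non-increasing in $l$, and $|\Delta_l-\Delta_l^+|\leq\tau_l$. Also $\tau_l\leq C(l+1)^{-3/2}$, by (\ref{conc}) and the bound $s^{l/2}(1-s)\leq C/(l+1)$ on $[0,1]$. Set $\eps_1:=\sup_x(-\Delta_1(x))$, $\eps_l:=\tau_l$ for odd $l\geq3$, and $\eps_l:=0$ otherwise. Then $\Delta_l\geq-\eps_l$ for all $l$.

\begin{lem}\label{L:const}
We have $\sum_l\eps_l\leq\frac{29}{108}$. For $x\neq0$ and $0\leq\rho\leq(1-\max p)^{-1}$,
\begin{equation}\label{gain}
\Delta_0(x)+\rho\,\Delta_1(x)\geq0.505-0.36\,p(x).
\end{equation}
\end{lem}

\pf{Lemma~\ref{L:const}} Since $4s\leq(1+s)^2$,
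$$
\sum_{l\geq3}\eps_l=\int_-\frac{2|\psi|^3}{1+|\psi|}\leq\frac12\int(\psi^2-\psi^3)=\frac{p_2(0)-p_3(0)}2\leq\frac14 .
$$
Fix $x\neq0$, and put $A:=p(x)$, $B:=p(2x)$ and $R:=\frac12-A\geq B$. Let $\tilde p$ be $p$ with the atoms at $\pm x$ removed. Then $p_2(0)=2A^2+\|\tilde p\|_2^2$, $p_3(0)\geq6A^2B$, and $p_2(x)=2AB+\Gamma$, where
$$
\Gamma:=\sum_y\tilde p(y)\tilde p(y+x)=\|\tilde p\|_2^2-\frac12\sum_y(\tilde p(y)-\tilde p(y+x))^2\leq\|\tilde p\|_2^2-B^2.
$$
The terms of $\Gamma$ involving $\pm2x$ sum to at most $2B(R-B)$. The others sum to at most $(R-B)^2$, because the graph with edges $\{y,y+x\}$ is bipartite. So $\Gamma\leq R^2-B^2$ as well. Averaging the two bounds gives
$$
-\Delta_1(x)+\frac{p_2(0)-p_3(0)}2\leq A-A^2+\frac{R^2}2+(2A-3A^2)B-B^2\leq\frac14+\frac B3-\frac{3B^2}2\leq\frac{29}{108},
$$
where we used $A-A^2=\frac14-R^2$. This proves the first claim.

For the second, note that $\Delta_0(x)=1-A$, and that with $B':=p(3x)$,
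$$
p_2(0)-p_2(x)=\frac12\sum_y(p(y)-p(y+x))^2\geq A^2+(A-B)^2+(B-B')^2\geq A^2+\frac{(2A-B-B')^2}5 .
$$
If $A\leq\frac14$, then $\max p\leq\frac12-A$, so $-\rho\Delta_1(x)\leq A(1-A)/(\frac12+A)\leq\frac14$, which gives (\ref{gain}). If $A\geq\frac14$, then $\max p=A$ and $2A-B-B'\geq3A-\frac12>0$, so $-\Delta_1(x)\leq1.6A-2.8A^2-0.05$. It suffices that this be at most $(1-A)(0.495-0.64A)$, that is, $3.44A^2-2.735A+0.545\geq0$. This holds because $2.735^2<7.49<4\cdot3.44\cdot0.545$.
\qed

Since $\frac{29}{108}<0.269$, (\ref{conv}) allows us to fix an absolute constant $K\in\N$ such that
\begin{equation}\label{Em}
E_m:=\sum_{l}\eps_lq_{m-1-l}\leq0.269\,q_m\qquad\mbox{for all }m\geq K.
\end{equation}
Note that $E_m\leq1$ for every $m$.

\section{A One-Sided Estimate}\label{S:one}
Fix a non-constant word $a$ of length $n$. Let $J:=\{k:a_k\neq a_{k+1}\}$ be its set of jump times, and put $k_1:=\min J$ and $x_k:=a_{k+1}-a_k$. Let $\nu(t,y)$ be the expected number of particles whose first visit to the trap field is at $(t,y)$. If $P$ denotes convolution with $p$ and $v_{-1}:=0$, then $v_t=Pv_{t-1}+\nu(t,\cdot)$. Put
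$$
\nu_t:=\sum_y\nu(t,y),\qquad b_t:=\nu_t-q_t,\qquad W_t:=\sum_{i=0}^tb_i,
$$
so that $W_n=D(a)$. Define also
$$
\alpha_k:=\nu(k,a_{k+1}),\quad \beta_k:=\nu(k,a_k)\quad(k\in J),\qquad \kappa_t:=\big(\nu(t,a_{t+1})-\nu(t+1,a_{t+1})\big)_+\quad(k_1\leq t<n),
$$
and set these quantities to $0$ at other times. Note that $\beta_t+\kappa_t\leq\nu_t$, and that $\nu(t,a_1)=q_t$ for $t\leq k_1$. By Lemma~\ref{L:pos},
\begin{equation}\label{first}
\beta_{k_1}=q_{k_1},\qquad \alpha_{k_1}=1-w_{k_1}(x_{k_1})\geq\tfrac23q_{k_1+1}.
\end{equation}

For $1\leq j\leq n$, the first passage decomposition of~\cite{MOBC04,CS14} reads
$$
2=v_{j-1}(a_j)+v_j(a_j)=\sum_{t,y}\nu(t,y)h_{j-1-t}(a_j-y).
$$
Subtracting the same identity for a constant word, we find
$$
\sum_tb_th_{j-1-t}(0)=\eta_j:=\sum_{t,y}\nu(t,y)\Delta_{j-1-t}(a_j-y).
$$
The kernel on the left has generating function $(1+s)G(s)$, and $b_0=0$. Hence, for $1\leq t\leq n$,
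\begin{equation}\label{ident}
b_t+b_{t-1}=\eta_t-\sum_{j=1}^{t-1}\phi_{t-j}\eta_j,\qquad W_t+W_{t-1}=\sum_{j=1}^tq_{t-j}\eta_j.
\end{equation}
The $\eta_j$ may be negative. We keep track of the non-negative quantities
$$
\eta_j^+:=\sum_{t\leq j-3}\sum_y\nu(t,y)\Delta^+_{j-1-t}(a_j-y),\qquad M:=\sum_{j=1}^nq_{n-j}\eta_j^+,\qquad \sigma_T:=\sum_{t=1}^T(\alpha_t+\beta_t+\eta_t^+).
$$

The first lemma below says that errors occur only where $\nu$ decreases along the trap field or where the trap jumps. The second bounds these decreases.

\begin{lem}\label{L:master}
We have
$$
W_n+W_{n-1}\geq M+\sum_{k\in J}q_{n-k}\big[\alpha_k+(0.505-0.36\,p(x_k))\beta_k\big]-\sum_{t\leq\max J}(\beta_t+\kappa_t)E_{n-t}.
$$
Moreover, $\sum_{j\leq T}|\eta_j|\leq\sigma_T+C\sum_{t<T}(\beta_t+\kappa_t)$ for $T\leq n$.
\end{lem}

\begin{lem}\label{L:ghost}
Let $n\geq K$. Then
\begin{align}
\sum_{t\leq T}\kappa_t&\leq q_{k_1+1}-p(x_{k_1})\alpha_{k_1}+\sum_{k\leq T}\alpha_k&&(k_1\leq T\leq n),\label{g1}\\
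\sum_{t\leq n-K}\kappa_tq_{n-t}&\leq3q_n+M+3.3\sum_{k\leq n-K}\alpha_kq_{n-k},&&\label{g2}\\
\sum_{t\leq T}\|v_t-v_{t-1}\|_1&\leq Cr_n(1+\sigma_T)&&(T\leq n).\label{g3}
\end{align}
\end{lem}

\pf{Lemma~\ref{L:master}} The trap field is the disjoint union of the {\em blocks} $\{(t,a_{k+1}):k\leq t\leq k'\}$, where $k<k'$ are consecutive elements of $J\cup\{0,n\}$. On each block but the first, use the connected components of the level sets of $\nu$ to write $\nu$ as a positive combination of indicators of time intervals. We call these indicators {\em pieces}, and their coefficients {\em weights}. The first block is treated as a single piece of weight $q_{k_1}$. The pieces ending at a time $t<n$ then have total weight $\beta_t+\kappa_t$. Those among them which end at the end of their block have total weight $\beta_t$.

Give an interval with $L$ points the profile $\zeta=1+\psi+\cdots+\psi^{L-1}$, and give the first block the profile $\zeta=z_{k_1}/q_{k_1}$. Since $\phi_k\leq q_{k-1}\max p$, Lemma~\ref{L:pos} shows that every profile satisfies
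\begin{equation}\label{profile}
\zeta=1+\rho\psi+\psi^2\tilde\zeta,\qquad 0\leq\rho\leq(1-\max p)^{-1},\qquad \tilde\zeta\geq0,\qquad 0\leq\zeta\leq1\mbox{ on }\{\psi<0\}.
\end{equation}

The terms with $t=j$ in the definition of $\eta_j$ sum to $\alpha_j$. A piece that contains both times $j-1$ and $j$ lies at $a_j$ and contributes nothing. A piece at the site $y$, ending at time $t=j-1-l$ with $l\geq0$, contributes its weight times
\begin{equation}\label{piece}
\int\zeta\,\psi^l(1+\psi)\chi_x,\qquad x:=a_j-y.
\end{equation}
The monomials of $\zeta\psi^l$ of degree at least $2$, integrated over $\{\psi\geq0\}$ and summed over the pieces, make up $\eta_j^+$. By (\ref{profile}), what remains of (\ref{piece}) is at least
$$
\Delta_0(x)+\rho\Delta_1(x)\quad\mbox{if }l=0,\qquad \Delta_1(x)\geq-\eps_1\quad\mbox{if }l=1,\qquad-\eps_l\quad\mbox{if }l\geq2.
$$
For $l=0$ we have $x=0$ unless the piece ends at the end of its block, in which case $x=x_t$ and (\ref{gain}) applies. Pieces of the last block always have $x=0$. Inserting these bounds in (\ref{ident}), and using $q_{n-k-1}\geq q_{n-k}$, proves the first claim.

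The remainder of (\ref{piece}) is at most $C1_{\{l\leq1\}}+\tau_l$ in absolute value. This is summable in $l$, which proves the second claim.
\qed

\pf{Lemma~\ref{L:ghost}} Let $\bar\alpha_0:=1$ and $\bar\alpha_k:=\alpha_k$ for $k\geq1$, so that $\bar\alpha_k\leq\nu(k,a_{k+1})$. For each $k$, release an auxiliary walk of mass $\bar\alpha_k$ from the time-space point $(k-1,a_{k+1})$, and absorb it at its first visit to the trap field at a time $\geq k$. The unabsorbed mass at time $t-1$ has distribution $\omega_t$, where
$$
\omega_0=\delta_{a_1},\qquad \omega_t=1_{A_{t-1}^c}P\omega_{t-1}+\alpha_t\delta_{a_{t+1}}.
$$
On $A_{t-1}$ we have $v_t-v_{t-1}\leq0$. Off $A_{t-1}$ we have $v_t-v_{t-1}\leq P(v_{t-1}-v_{t-2})+\alpha_t\delta_{a_{t+1}}$. By induction,
\begin{equation}\label{dom}
v_t-v_{t-1}\leq\omega_t.
\end{equation}
Now $\nu(t,a_{t+1})-\nu(t+1,a_{t+1})=P(v_t-v_{t-1})(a_{t+1})$. So $\kappa_t$ is at most the mass absorbed at $(t,a_{t+1})$.

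The walk with index $0$ is absorbed in the first block with probability $1-q_{k_1+1}$. The walk with index $k_1$ is absorbed there with probability $p(x_{k_1})$. This proves (\ref{g1}).

For the other two bounds, take $c_1,\ldots,c_n\geq0$, and put a reward $c_j$ on each of the points $(j-1,a_j)$ and $(j,a_j)$. A walk from $(t,y)$ collects the expected reward
$$
U(t,y):=\sum_{j=1}^nc_jh_{j-1-t}(a_j-y).
$$
All rewards lie on the trap field. Hence the mean of $U$ at the absorption point of walk $k$, counted as $0$ if there is none, equals the expected reward that this walk would collect from time $k$ on without absorption.

To prove (\ref{g2}), take $c_j=g_{n-j}$. By Lemma~\ref{L:once} and (\ref{Em}), for $m=n-k\geq K$,
$$
U(k-1,a_{k+1})\leq q_{m+1}+q_m+E_{m+1}\leq2.3\,q_m.
$$
For $t\geq k_1$ and $m=n-t\geq K$, the same lemma gives
$$
U(t,a_{t+1})=q_m+q_{m-1}-\sum_{l=-1}^{m-1}g_{m-1-l}\,\Delta_l(a_{t+1+l}-a_{t+1}).
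$$
In this sum, $\Delta_{-1}=1_{\{t\in J\}}$, $\Delta_0=0$, $\Delta_1\leq p_2(0)\leq\frac12$, and $\Delta_l\leq\Delta_l^++\tau_l1_{\{l\ {\rm even}\}}$ for $l\geq2$. Moreover,
$$
\tau_2+\tau_4+\cdots=\int_-\frac{2\psi^2}{1+|\psi|}\leq\int_-|\psi|=\frac12\int|\psi|\leq\frac12\sqrt{p_2(0)}<0.36.
$$
By (\ref{conv}), if the absolute constant $K$ was chosen large enough, it follows that
$$
U(t,a_{t+1})\geq q_m-q_m1_{\{t\in J\}}-\sum_{j=t+3}^nq_{n-j}\Delta^+_{j-1-t}(a_j-a_{t+1}).
$$
Multiply by $\kappa_t\leq\nu(t,a_{t+1})$ and sum over $t\leq n-K$. The left side is at most $\sum_{k\leq n-K}\bar\alpha_kU(k-1,a_{k+1})$, and (\ref{g2}) follows.

To prove (\ref{g3}), let $k<s\leq T$ and take $c_j=q_{s-j}$. By (\ref{last}), $U(t,y)\leq2+E_{s-t}$ for $t\leq s$, and $U(t,y)=0$ for $t>s$. Also by (\ref{last}), the expected reward of walk $k$ from time $k$ on is at least
$$
\sum_{j=k+1}^sq_{s-j}h_{j-k}(a_j-a_{k+1})=2-q_{s-k}-q_{s-k+1}-\sum_{j=k+1}^sq_{s-j}\Delta_{j-k}(a_j-a_{k+1}).
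$$
If $\gamma_k$ is the absorption time of walk $k$, we conclude that
$$
2\P(\gamma_k>s)\leq2q_{s-k}+\E[E_{s-\gamma_k};\gamma_k\leq s]+\sum_{j=k+1}^sq_{s-j}\Delta_{j-k}(a_j-a_{k+1}).
$$
Use $\Delta_l\leq2$ for $l\leq2$, and $\Delta_l\leq\Delta^+_{l-1}+\tau_l$ for $l\geq3$. Summing over $s$ gives
$$
\sum_{s=k+1}^T\P(\gamma_k>s)\leq r_n\Big(C+\sum_{j=k+3}^T\Delta^+_{j-1-k}(a_j-a_{k+1})\Big).
$$
Multiplying by $\bar\alpha_k$ and summing over $k\leq T$, we get $\sum_{t\leq T}\|\omega_t\|_1\leq Cr_n(1+\sigma_T)$. Finally, $v_t-v_{t-1}$ has total sum $\nu_t\geq0$, so (\ref{dom}) implies $\|v_t-v_{t-1}\|_1\leq2\|\omega_t\|_1$.
\qed

Combining the two lemmas gives a precise bound for words that are constant in their second half, and a rougher bound for all words.

\begin{prop}\label{P:one}
Let $n>K$.
\begin{itemize}
\item[\rm(i)] If $J\subset[1,T]$, where $T\leq n-K$ and $q_{n-T}\leq2.007\,q_n$, then
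$$W_n+W_{n-1}\geq M+10^{-3}q_n\sum_k(\alpha_k+\beta_k).$$
\item[\rm(ii)] In general, $D(a)\geq cq_n\sigma_{n-K}-Cq_n$.
\end{itemize}
\end{prop}

\pf{Proposition~\ref{P:one}} (i) For $t\leq T$ we have $E_{n-t}\leq0.269\,q_{n-t}\leq0.54\,q_n$. With $A:=p(x_{k_1})$, Lemma~\ref{L:master} and (\ref{g1}) give
$$
\frac{W_n+W_{n-1}-M}{q_n}\geq\sum_{k\in J}\big[0.46\,\alpha_k+(0.236-0.36\,p(x_k))\beta_k\big]+0.54A\,\alpha_{k_1}-0.54\,q_{k_1+1}.
$$
The claim follows, because $p(x_k)\leq\frac12$ and, by (\ref{first}),
$$
(0.459+0.54A)\alpha_{k_1}+(0.234-0.36A)\beta_{k_1}\geq0.54\,q_{k_1+1}.
$$

(ii) Since $0.269\cdot3.3<0.9$, Lemma~\ref{L:master} and (\ref{g2}) give
$$
W_n+W_{n-1}\geq0.05\,q_n\sigma_{n-K}-q_n-\sum_{t>n-K}\nu_t.
$$
Let $D_m:=D(a_1,\ldots,a_m)$. We have $W_{n-1}\leq D_n+q_n$, and
$$
\sum_{t>n-K}\nu_t\leq V(a)-V(a_1,\ldots,a_{n-K})\leq D_n-D_{n-K}+Kq_{n-K}.
$$
Therefore
\begin{equation}\label{rec}
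3D_n\geq D_{n-K}+0.05\,q_n\sigma_{n-K}-Cq_n.
\end{equation}
Applied to prefixes of $a$, this gives $3D_m\geq D_{m-K}-Cq_m$ for $K<m\leq n$; for constant prefixes that inequality is trivial. For $m\leq K$ we have $D_m\geq-(K+1)\geq-Cq_m$. By iteration and (\ref{conv}), $D_m\geq-C\sum_{i\geq0}3^{-i}q_{m-iK}\geq-Cq_m$. Inserting the case $m=n-K$ into (\ref{rec}) proves (ii).
\qed

\section{Joining the Two Halves}\label{S:glue}
By Proposition~\ref{P:one}~(ii), a word with $D(a)\leq q_n$ has $\sigma_{n-K}\leq C$. We show that the two halves of such a word interact only weakly at most times $T$. The interaction is measured by
$$
\xi_T:=\sum_{t=0}^Tb_t\psi^{T-t}\quad\mbox{on }\{\psi\geq0\},\qquad\qquad \xi_T:=\hat v_T-z_Te^{i\theta\cdot a_{T+1}}\quad\mbox{on }\{\psi<0\}.
$$

\begin{lem}\label{L:xi}
For $T<n$, we have $|\xi_T|\leq C\sigma_T$ and $|J\cap[1,T]|\leq C\sigma_T/q_n$. If $\sigma_{n-K}\leq C$, then
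$$
\sum_{T<n-K}\int|\xi_T|\leq C\sqrt{r_n}.
$$
\end{lem}

\pf{Lemma~\ref{L:xi}} We first show that
\begin{equation}\label{l1}
\sum_{t\leq T}|\eta_t|+\sum_{t\leq T}|b_t|\leq C\sigma_T.
\end{equation}
Both sides vanish if $T<k_1$. Otherwise $\sum_{t\leq T}\kappa_t\leq\sigma_T$ by (\ref{first}) and (\ref{g1}). Lemma~\ref{L:master} then bounds the first sum, and (\ref{ident}) gives $\sum_{t\leq T}|b_t+b_{t-1}|\leq C\sigma_T$. We also have $b_{t-1}-b_t\leq\beta_{t-1}+\kappa_{t-1}$ for every $t\geq1$. The identity $2b_t=(b_t+b_{t-1})-(b_{t-1}-b_t)$ therefore bounds the sum of the negative parts $(b_t)_-$ by $C\sigma_T$. Since $(b_t)_+\leq|b_t+b_{t-1}|+(b_{t-1})_-$, (\ref{l1}) follows.

For $k\in J$ we have $q_n\leq q_k\leq\alpha_k+\beta_k+|b_k|$, which gives the bound on the number of jumps.

Next, $\xi_0=0$, and $|\xi_t-\psi\xi_{t-1}|=|b_t|$ unless $t\in J$ and $\psi<0$. In that case it is at most $\nu_t+3q_t$, by Lemma~\ref{L:pos}. So in all cases
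$$
|\xi_t|\leq|\psi|\,|\xi_{t-1}|+4(|b_t|+\alpha_t+\beta_t).
$$
Hence $|\xi_T|\leq C\sigma_T$. If $\sigma_{n-K}\leq C$, it also follows that $\sum_{T<n-K}|\xi_T|\leq C/(1-|\psi|)$. By (\ref{conc}), it remains to bound this last sum by $Cr_n$.

On $\{\psi\geq0\}$ we have $\xi_T=W_T-(1-\psi)\sum_{t<T}\psi^{T-1-t}W_t$. Summing over $T<n-K$ and using (\ref{ident}) and (\ref{l1}),
$$
\sum_T|\xi_T|\leq2\sum_T|W_T|\leq\sum_T\big(|W_T+W_{T-1}|+|b_T|\big)\leq Cr_n.
$$
On $\{\psi<0\}$ we use $v_T-Pv_T=\nu(T+1,\cdot)-(v_{T+1}-v_T)$, which gives
$$
|\hat v_T|\leq|(1-\psi)\hat v_T|\leq2\|v_{T+1}-v_T\|_1.
$$
Since $0\leq z_T\leq q_T$ there, the required bound follows from (\ref{g3}).
\qed

\pf{Proposition~\ref{P:main}} We may assume that $D(a)\leq q_n$, since $q_n\geq cn^{-1/2}$. Primes will refer to the reversed word, and $T':=n-T$. By Proposition~\ref{P:one}~(ii), $\sigma_{n-K}\leq C$ and $\sigma'_{n-K}\leq C$.

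We first choose the time $T$. By Lemma~\ref{L:reg}, there is an absolute $\delta\in(0,\frac14)$ such that, for large $n$, we have $q_T,q_{T'}\leq2.007\,q_n$ whenever $|T-n/2|\leq\delta n$. Let $\lambda\in(0,1)$ be an absolute constant, to be fixed below. We require that
\begin{equation}\label{good}
\int|\xi_T|\leq\lambda q_n,\qquad \int|\xi'_{T'}|\leq\lambda q_n,\qquad J\cap[T-3,T+3]=\emptyset.
\end{equation}
By Lemmas~\ref{L:xi} and~\ref{L:reg}, the number of $T$ in our window that violate (\ref{good}) is at most $C\sqrt{r_n}/(\lambda q_n)\leq C\lambda^{-1}n^{3/4}$. So a suitable $T$ exists once $n$ exceeds an absolute constant. After a translation, $a_T=0$.

Let $v:=v_T$ and $v':=v'_{T'}$. Consider the words $a^L:=(a_1,\ldots,a_T,0,\ldots,0)$ and $a^R:=(a_n,\ldots,a_{T+1},0,\ldots,0)$, both of length $n$. Applying (\ref{split}) to $a$, $a^L$, $a^R$ and the constant word gives
\begin{equation}\label{four}
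D(a)=D(a^L)+D(a^R)-\langle v-w_T,\,v'-w_{T'}\rangle.
\end{equation}
On $\{\psi\geq0\}$ we have $|\hat v|\leq\sum_{t\leq T}\nu_t\psi^{T-t}=z_T+\xi_T$. On this set, define
$$
N:=z_T+\xi_T-{\rm Re}\,\hat v=\sum_{t\leq T}\sum_y\nu(t,y)\psi^{T-t}\chi_y,
$$
and define $N'$ in the same way. The inequality ${\rm Re}\,\hat v\overline{\hat v'}\leq(z_T+\xi_T)(z_{T'}+\xi'_{T'})$ can be rewritten as
$$
{\rm Re}\,(\hat v-z_T)\overline{(\hat v'-z_{T'})}\leq z_{T'}N+z_TN'+\xi_T\xi'_{T'}\qquad\mbox{on }\{\psi\geq0\}.
$$
On $\{\psi<0\}$ the left side is at most $|\xi_T||\xi'_{T'}|$. By Parseval's identity, (\ref{four}) therefore gives
\begin{equation}\label{BB}
2D(a)\geq{\cal B}+{\cal B}',\qquad {\cal B}:=2D(a^L)-2\int_+z_{T'}N-\int|\xi_T|^2,
\end{equation}
where ${\cal B}'$ is the same expression for the reversed word.

If $a^L$ is constant, then ${\cal B}=0$. Suppose it is not, so that $\sigma_T\geq\beta_{k_1}\geq q_n$. In the rest of the proof, $W$, $M$ and $\eta^+$ refer to $a^L$, whose trap field agrees with that of $a$ up to time $T$. By (\ref{good}), this trap field lies at $0$ from time $T-3$ on. Hence $\eta_T^+\leq\eta_{T-1}^+$, and
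$$
\sum_{j=T}^nq_{n-j}\eta_j^+=\int_+\sum_{t<T-3}\sum_y\nu(t,y)\chi_y\sum_{j=T}^nq_{n-j}(\psi^{j-t}+\psi^{j-1-t})\geq\int_+(z_{T'}+z_{T'-1})N.
$$
The terms $j<T$ of $M$ sum to at least $\frac12q_n\sum_{j\leq T}\eta_j^+$. So Proposition~\ref{P:one}~(i) gives
\begin{equation}\label{plus}
W_n+W_{n-1}\geq10^{-3}q_n\sigma_T+\int_+(z_{T'}+z_{T'-1})N.
\end{equation}
On the other hand, (\ref{split}) gives $W_{T+l}=W_T-\langle v-w_T,w_l\rangle$ for $1\leq l\leq T'$. Since $\hat e_{T'}=z_{T'}-z_{T'-1}$ and $|\hat e_{T'}|\leq q_{T'}$,
\begin{equation}\label{minus}
W_n-W_{n-1}=-\langle v-w_T,e_{T'}\rangle\geq\int_+(z_{T'}-z_{T'-1})N-q_{T'}\int|\xi_T|.
\end{equation}
Add (\ref{plus}) and (\ref{minus}), and use $|\xi_T|\leq C\sigma_T$ and $q_{T'}\leq3q_n\leq3\sigma_T$. We obtain
$$
{\cal B}\geq\sigma_T\Big(10^{-3}q_n-C\int|\xi_T|\Big)\geq\sigma_Tq_n(10^{-3}-C\lambda).
$$
Here $C$ does not depend on $\lambda$, so a small absolute $\lambda$ gives ${\cal B}\geq cq_n^2$.

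The same argument applies to ${\cal B}'$. Since $a$ is not constant, at least one of $a^L$ and $a^R$ is not constant. By (\ref{BB}) and Lemma~\ref{L:reg}, $D(a)\geq cq_n^2\geq c_1/n$.
\qed

\end{document}
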